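# Disjoint confluent persistence by concatenating arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collette, Iacono and Langerman showed that every linked data structure can be made confluently persistent, provided that merged versions share no node. A modification costs O(log n) amortized time and O(1) space. Following a pointer costs O(log c · log n) amortized time, where c is the maximum in-degree. We give a shorter proof by a different route: a version is an array, a pointer is a relative address, and a merge is a concatenation. The only result we use without proof is ordinary full persistence for binary trees. The proof also removes the factor log c and makes the traversal bound worst-case.

## 1. Introduction

### Model

We use the model of Collette, Iacono and Langerman [4, §2]. A linked structure consists of nodes, each with O(1) data fields and at most δ = O(1) pointer fields. It is entered at its root. Temporary pointers may be held during an operation, but not between operations.

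A *query* reads fields and follows pointers in any version. An *update* starts from any version, or from the union of two versions, and produces a new version. A *modification* is one of the following steps of an update:

- creating a node, with null pointers;
- changing a field or the root;
- deleting a node, after all its incoming and outgoing edges have been removed;
- forming the initial union of two versions (a *merge*).

Merged versions must have no node in common. As in [4], a node remains in derived versions until it is explicitly deleted.

Let n ≥ 2 bound the number of initial nodes plus the number of modifications so far. The simulation runs on a pointer machine whose data words hold O(log n)-bit integers, with unit-cost arithmetic. Space is measured in words, and logarithms are binary.

### Previous results

Driscoll, Sarnak, Sleator and Tarjan [6] achieved full persistence, where there are no merges, with constant overhead for structures of bounded in-degree. Fiat and Kaplan [7] treated arbitrary merges. Their deterministic method takes O(e + log n) time per step and O(e) words per change, where the effective depth e of the version DAG can be linear in n. They also gave randomized methods.

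For disjoint merges, the best result I know is the main theorem of [4]. A structure of maximum in-degree c, built by U operations, is made confluently persistent in O(U log c) space and time. Each subsequent modification takes O(log n) amortized time and O(1) space, and following a pointer takes O(log c · log n) amortized time. I read the first time bound as the cost of the initial conversion, since [4] charges O(log n) time for every new version. I know of no other proof of this theorem.

### What is new

**Theorem.** Every linked structure, whatever its in-degree, can be made confluently persistent under disjoint merges, deterministically, with these costs:

1. Converting an initial structure of m nodes takes O(m) time and space.
2. A modification takes O(log n) amortized time and O(1) amortized space. Thus all versions together occupy O(n) space.
3. Reading a field or following a pointer takes O(log n) worst-case time.

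This implies the theorem of [4]. The proof in [4] combines a link-cut forest on the version DAG, a compressed version tree for each node, an overlay tree for each edge, dynamic fractional cascading among these trees, and an in-degree reduction. Following a pointer requires a case analysis across these structures.

We need none of them, and we never store the version DAG. Reading a cell of a version is a single root-to-leaf search. Section 2 reduces the theorem to the following proposition, which is proved in Section 3.

An *array* is a sequence of constant-size cells indexed by an interval of integers, possibly negative. It supports `read` and four updates. Each update returns a new array and preserves its arguments.

- `write` changes one cell.
- `prepend` adds a cell at the left end.
- `pop` removes the cell at the right end.
- `concat(A,B)`, for |A| ≥ |B|, places B to the right of A.

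Existing cells keep their indices, except that `concat` shifts those of B.

**Proposition.** Let N ≥ 2 bound the number of array updates and the length of every array. A read takes O(log N) worst-case time. An update takes O(log N) amortized time and O(1) amortized space. An initial array can be built in linear time and space.

## 2. Versions as arrays

Store a version as an array with one node per cell, together with the index of its root. Store every address *relative to the cell that contains it*. Shifting an array then leaves all its addresses valid. To merge two versions, concatenate their arrays, the longer one first.

Without deletions, this already proves the theorem: by disjointness, no array has more than n cells. Deletions leave dead cells, and repeated merges could multiply these exponentially. We prevent this with an incremental copying collector.

### The collector

A cell is *live* if it holds a node, and *dead* otherwise. We maintain this invariant:

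> A pointer to a node x addresses either the live cell of x, or a dead cell further right that holds a forwarding address to that live cell.

Following a pointer therefore takes O(1) reads. Each cell also heads a doubly linked list of the pointer fields that address it. The list is threaded through those fields, with links of the form (relative address, field number), so cells have constant size.

To create a node, prepend a cell. To delete a node, mark its cell dead. To assign a pointer, remove it from its old list and, unless it becomes null, make it address the live cell of its target and add it to that cell's list. Every modification takes O(1) array operations.

A *cleaning step* looks at the rightmost cell z and does one of the following.

- **(a)** If z is live, move its node to a newly prepended cell z′. The node's pointer fields keep addressing the same cells and keep their places in the lists. Make z dead, forwarding to z′. If the node is the root, correct the root index.
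- **(b)** If z is dead and its list is nonempty, redirect one pointer on that list to the cell to which z forwards.
- **(c)** Otherwise, pop z.

On an empty array the step does nothing. Each step takes O(1) array operations and preserves the invariant. For (a), note that no cell lies to the right of z, so all pointers to its node address z directly.

Put a = 4δ + 4. **At the end of an update with k modifications, perform (a + 2)k cleaning steps.** No node moves between the initial merge and the cleaning, so a temporary pointer is simply the index of a live cell.

**Lemma 1.** Every array that arises has length O(n).

*Proof.* Give a live cell weight 2 plus the in-degree of its node. Give a dead cell weight 1 plus the number of pointers addressing it. Each pointer is counted at most twice, so an array with L live and D dead cells has total weight at most

$$D+2L+2\delta L=D+aL/2. \tag{1}$$

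For a cell g, define

$$\varphi(g)=(\text{weight of } g \text{ and all cells to its right})+2\,(\text{number of dead cells to its left}).$$

Let Φ be the maximum of φ, or 0 for an empty array. The value of φ at the leftmost cell is the total weight, so Φ is at least the length. Call the integer E = Φ − aL the *excess*. Initially there are no dead cells, so E ≤ 0 by (1).

*A modification raises the excess by at most a + 2.* Changing a field raises Φ by at most 1. Creating a node raises Φ by at most 2. Deleting a node raises Φ by at most 2 and lowers L by 1.

For a merge, consider `concat(A,B)`. On A, the function φ grows by the total weight of B, which is at most Φ(B). On B, it grows by twice the number of dead cells of A. This is at most Φ(A) + 1, as one sees by evaluating φ at the last cell of A. So the new excess is at most E(A) + E(B) + 1.

*A cleaning step leaves excess at most max(E − 1, E/2).* In all three cases, L is unchanged, one unit of weight disappears from z, and no other old cell changes weight. So φ drops by 1 at every surviving old cell.

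It remains to consider the new cell z′ in case (a). Let D′ be the number of dead cells after the step. Before the step z was live, so Φ ≥ φ(z) ≥ 2 + 2(D′ − 1) = 2D′. By (1),

$$\varphi(z')-aL\;\le\; D'-aL/2\;\le\;(\Phi-aL)/2\;=\;E/2.$$

Thus cleaning lowers a positive excess by at least 1 and keeps a nonpositive excess nonpositive. By induction, E ≤ 0 at the end of every update, and E ≤ (a + 2)n during it. Disjointness gives L ≤ n. Hence Φ = O(n). ∎

The simulation makes O(n) array updates, on arrays of length O(n). The initial cells and their lists can be prepared in linear time. The Theorem now follows from the Proposition with N = O(n).

## 3. Proof of the Proposition

We use the following classical result.

**Full persistence** ([6], using the list-order structure of [5]). A linked structure with constant-size nodes, bounded in-degree and one entry pointer can be maintained so that any version may be read, or updated to give a new version. Entering a given version, reading a field and following a pointer take O(1) worst-case time. Creating a version, creating a node and changing a field take O(1) amortized time and space.

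This result allows no merges. We apply it only to binary trees, entered through a header that points to the root. We erase the pointers of discarded nodes, so in-degrees stay bounded.

### 3.1 Decision trees and links

A *decision tree* is a binary tree with values at its leaves and tests "i < k?" at its internal nodes. A search for i goes left if the answer is yes, and right otherwise. The keys k need not be in sorted order. The tree *represents* an array A if the search for each index i of A ends at a leaf holding A[i], and different indices end at different leaves.

We store decision trees as versions of one fully persistent binary tree. To share subtrees, we allow an extra kind of leaf. A *link* (S, d) stands for the decision tree of an earlier version S, with all keys increased by d. A search that reaches it subtracts d from its index and continues at the root of S. The name S is ordinary data, so links do not affect in-degrees.

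Suppose a search of O(log N) steps has reached a test or value x in a version S. We can make a link to the subtree at x in O(log N) amortized time and O(1) amortized space: derive from S a version whose root is x, and record the accumulated shift.

All links are made in this way, so a link never leads directly to another link. A search with h tests therefore takes O(h + 1) time.

### 3.2 Writing into a shared tree

Copying a search path would cost logarithmic space per write. The next lemma shows that it suffices to copy O(1) of its tests.

**Lemma 2.** Let T be a stored decision tree representing an array B, with O(log N) tests per search. After any sequence of writes to B, the resulting array has a decision tree T′ in which each search makes at most two more tests than in T. Each write changes O(1) stored nodes, makes O(1) links, and takes O(log N) amortized time.

*Proof.* Let Q be the set of indices written so far. If Q is empty, T′ is a link to T.

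Otherwise, take the union of the search paths of Q in T, and put the new values at its leaves. Call a test a *fork* if both its children lie in this union. The other tests of the union form maximal paths, called *chains*.

An index follows a chain to its end exactly when it satisfies a conjunction of conditions, each of the form i < k or i ≥ k. In each chain, keep only one test giving the strongest upper bound and one giving the strongest lower bound, where these exist. Call them the *guards* of the chain. For example, the chain

$$i<90,\quad i\ge 10,\quad i<50,\quad i\ge 30,\quad i<40$$

has guards i ≥ 30 and i < 40. Make the failing branch of each guard a link to the subtree of T rooted at the *first test of the chain*. The forks, guards, links and leaves form T′.

An index passes the guards if and only if it follows the whole chain. So an index in Q makes a subset of its old tests and reaches its new value.

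Any other index of B has its own leaf in T, so it leaves the union in some chain C. In T′ it first makes a subset of its old tests above C. It then makes at most two guard tests, and resumes its old search at the top of C. Thus it finds its old value with at most two extra tests. Different indices still reach different leaves, because two indices that take the same link are separated in T.

To support writes, store with the guards of each chain its length and one index of Q that follows it. We can then list the chain by searching for that index from the chain's link.

Now consider a write at p. If Q is empty, we create one leaf and at most one chain. Otherwise, search for p in T′. If p passes all the guards it meets, then p ∈ Q, and we overwrite its leaf.

If p fails a guard of a chain C, list C and find the test at which p leaves it. Continue the search for p in T down to its leaf. In the new union that test is a fork. So C is replaced by one fork, one new leaf and at most three chains: the part of C above the fork, the part below it, and the rest of the path of p. Nothing else changes. Scanning these chains gives their guards and links in O(log N) time. ∎

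### 3.3 Blocks

Each array is partitioned into consecutive *blocks*.

- An initial or prepended cell is a block by itself. Its tree is a single value, which a write overwrites.
- `concat(A,B)` keeps the blocks of A and adds all of B, if nonempty, as one block. Its tree starts as a link to the shifted tree of B. Later writes to this block are handled by Lemma 2.
- `pop` shortens the last block without changing that block's tree. An empty block is discarded.

The tree of the array consists of the trees of its blocks, hung below a *top tree* that selects the block.

**Lemma 3.** The top tree can be maintained with O(1) changed nodes and O(log N) time per update, so that a block of length t in an array of length s has depth at most log(s/t) + 4.

*Proof.* Identify cell i with the real interval [i, i + 1). Use the compressed binary trie of the midpoints of the blocks.

Explicitly, a *dyadic interval* has the form $[b2^j,(b+1)2^j)$ for integers b and j. We also count the whole line as a dyadic interval, halved at 0. The internal nodes of the trie are the dyadic intervals with a midpoint in each half. The leaves are the blocks, in order. Each internal node is the lowest common ancestor of exactly one pair of consecutive blocks. It stores its interval, and its key is the boundary between those two blocks.

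Adding or removing a block at either end adds or removes one leaf and its parent. No other key changes. For an insertion, compute the smallest dyadic interval containing the new midpoint and its neighbour. Then walk down that side of the trie to the place where this interval belongs. This takes O(log N) time, since all indices have absolute value O(N). To shorten the last block, remove it and insert it again.

Now consider the ancestors of a block of length t. Each contains this block's midpoint and another midpoint, so its length exceeds t/2. Their lengths are distinct, so at most log(s/t) + 3 of them are shorter than 2s.

The centre of any other ancestor is a multiple of $2^{\lceil\log s\rceil}$ lying strictly between the two ends of the array. There is at most one such point, and different dyadic intervals have different centres. So there is at most one other ancestor. ∎

### 3.4 Searches are short

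**Lemma 4.** In an array of length s, the search for the r-th cell from the left makes at most log s + 7 log r + 4 tests.

*Proof.* We use induction on the order in which arrays are created. If the block of the cell is an initial or prepended cell, Lemma 3 gives the bound.

Otherwise the block came from an earlier array B. Let t be the current length of the block, and let our cell be its r′-th cell. Then r′ ≤ t ≤ |B|.

When the block was added, at least |B| cells lay to its left. They are all still there, because cells are removed only at the right end. Hence

$$r\;\ge\;|B|+r'\;\ge\;2r'.$$

By Lemma 3, Lemma 2 and induction, the number of tests is at most

$$\bigl(\log(s/t)+4\bigr)+2+\bigl(\log|B|+7\log r'+4\bigr).$$

Using t ≥ r′ and |B| ≤ r, and then r′ ≤ r/2, we bound this by

$$\log s+\log r+6\log r'+10\;\le\;\log s+7\log r+4. \qquad ∎$$

### 3.5 Costs

An array is named by its first index, its last index and the version that stores its tree. By Lemma 4, a read takes O(log N) worst-case time. The same induction supplies the hypothesis of Lemma 2 for each new block.

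Every array update derives its tree from just *one* earlier version. For `concat(A,B)` this is the version of A, while B enters only through a link. So full persistence applies. By Lemmas 2 and 3, an update changes O(1) nodes, makes O(1) links and does O(log N) further work. It therefore takes O(log N) amortized time and O(1) amortized space.

Finally, give an initial array of length m the indices 0, …, m − 1. Its top tree is a perfect binary tree restricted to its first m leaves, with unary nodes suppressed. This can be built in O(m) time and space.

This proves the Proposition, and with it the Theorem. ∎

## 4. Sources of the ideas

Relative addressing and path copying are standard. The collector adapts incremental copying with forwarding addresses, due to Baker [1] and Brooks [3]. Lemma 1 supplies an invariant for it that survives merges.

The midpoint trie is the alphabetic code of Gilbert and Moore [8], stored as a Patricia trie [9]. Lemma 2 applies Patricia-style compression to copied search paths. Cutting a version DAG into trees appears in Fiat and Kaplan [7]. The telescoping of biased searches in Lemma 4 is in the spirit of Sleator and Tarjan [10] and of random access to grammar-compressed strings [2].

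## References

1. H. G. Baker. List processing in real time on a serial computer. *Commun. ACM* 21 (1978), 280–294.
2. P. Bille, G. M. Landau, R. Raman, K. Sadakane, S. R. Satti and O. Weimann. Random access to grammar-compressed strings and trees. *SIAM J. Comput.* 44 (2015), 513–539.
3. R. A. Brooks. Trading data space for reduced time and code space in real-time garbage collection on stock hardware. *Proc. ACM Symposium on LISP and Functional Programming* (1984), 256–262.
4. S. Collette, J. Iacono and S. Langerman. Confluent persistence revisited. *Proc. SODA* (2012), 593–601. arXiv:1104.3045.
5. P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. *Proc. STOC* (1987), 365–372.
6. J. R. Driscoll, N. Sarnak, D. D. Sleator and R. E. Tarjan. Making data structures persistent. *J. Comput. Syst. Sci.* 38 (1989), 86–124.
7. A. Fiat and H. Kaplan. Making data structures confluently persistent. *J. Algorithms* 48 (2003), 16–58.
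8. E. N. Gilbert and E. F. Moore. Variable-length binary encodings. *Bell Syst. Tech. J.* 38 (1959), 933–967.
9. D. R. Morrison. PATRICIA: Practical algorithm to retrieve information coded in alphanumeric. *J. ACM* 15 (1968), 514–534.
10. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26 (1983), 362–391.
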